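\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bellman's lost-in-a-forest problem for scalene triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex arc is a shortest escape path from every triangle that has an angle of at least $100^\circ$ or is at least three times as long as it is wide. The escape length is then the value of a linear program: one fits the largest possible Minkowski combination of rotated copies of the triangle into a half-disk. This extends the theorem of Temerev and Doria from the golden gnomon to a two-parameter family. We obtain closed formulas on three open sets of shapes, with Zalgaller's curve, an asymmetric seven-piece path, and Besicovitch's zigzag as optimizers, and we find all triangles for which Zalgaller's curve is optimal. Convex arcs are also optimal for every convex forest at least seven times as long as it is wide.

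The lower bounds rest on a surgery showing that, on a minimizer, the gap of the $\Lambda$-configuration and the next gap make an angle of at most $30^\circ$. An example shows that convex arcs and three-segment paths do not suffice for all triangles.
\end{abstract}

\maketitle

\section{Introduction}

A rectifiable path \emph{escapes} a planar convex body $K$ if no translated and rotated copy of it lies in the interior of $K$. Bellman's problem \cite{Be,FW} is to find the infimum $\E(K)$ of the lengths of such paths.

For a strip of width one the answer is $\zeta=2.27829\ldots$, the length of Zalgaller's curve \cite{Za,AP}. For the equilateral triangle it is given by Besicovitch's zigzag \cite{Bs,CM}, which remains optimal for isosceles triangles with base angle in $[45^\circ,60^\circ]$ \cite{MW,Mo}. Gibbs \cite{Gi} studied the other isosceles triangles numerically. Temerev and Doria \cite{TD} proved that a convex seven-piece path is optimal for the golden gnomon, whose angles are $36^\circ,36^\circ,108^\circ$. Their estimates on the order of contacts are specific to that triangle. Computer-assisted bounds, not claimed to be sharp, are known for some individual polygons arising in Moser's worm problem \cite{WP,Ke}.

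We treat triangles with no symmetry. Let $T$ have angles $\alpha\le\beta\le\gamma$ and opposite sides $a\le b\le c$. \emph{Throughout, $T$ is scaled so that its width, the altitude on $c$, is $1$.} Put
\[
 p=\cot\alpha,\qquad q=\cot\beta,\qquad\text{so that}\qquad
 c=p+q,\quad b=\sqrt{1+p^2},\quad a=\sqrt{1+q^2}.
\]
Write $e_t=(\cos t,\sin t)$, and let $T_t$ be $T$ rotated so that its side $c$ has outer normal $e_t$. For a finite positive measure $\nu$ on the circle, let $T_\nu=\int T_t\,d\nu(t)$ be the convex set with support function $\int h_{T_t}\,d\nu(t)$. With $D=\{x^2+y^2\le1,\ y\ge0\}$, define
\begin{equation}\label{eq:C}
 C(T)=c\cdot\max\{\nu(S^1):\ \text{a translate of $T_\nu$ lies in $D$}\}.
\end{equation}

\begin{theorem}\label{thm:main}
If $\gamma\ge100^\circ$ or $c\ge3$, then $\E(T)=C(T)$, and the minimum is attained by a convex arc.
\end{theorem}

The golden gnomon is one point of this range; there the measure found in \cite{TD} solves \eqref{eq:C}. On a large subfamily we solve \eqref{eq:C} in closed form. Let $s_*=0.57199\ldots$ be the root of $s^3-s^2-5s+3$ in $(0,1)$.

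\begin{theorem}\label{thm:closed}
Put $s=\min\{s_*,\cos(\alpha+\beta)\}$. If $2\sin(\beta/2)\le s$, then
\[
 \E(T)=2\Bigl(\arcsin s-\arcsin\frac s2+\sqrt{1-s^2}\Bigr).
\]
This is attained by Zalgaller's curve if $s=s_*$, and by a seven-piece path if $s<s_*$. Moreover, an arbitrary triangle has $\E(T)=\zeta$ if and only if
\[
 \gamma\ge90^\circ+\arcsin s_*=124.88\ldots^\circ\qquad\text{and}\qquad
 \beta\le2\arcsin(s_*/2)=33.23\ldots^\circ .
\]
\end{theorem}

For instance, the $27^\circ$--$30^\circ$--$123^\circ$ triangle has a seven-piece optimizer. The same estimates give two further results.

\begin{theorem}\label{thm:Z}
Suppose that $\gamma\le90^\circ$ and
\begin{equation}\label{eq:Zhyp}
 27+p^2+6pq\ge(9+p^2)^{3/2},\qquad c\,(9+p\cot\gamma)\ge b\,(9+p^2).
\end{equation}
Then $\E(T)=Z(T):=3c/\sqrt{9+p^2}$, attained by a zigzag of three equal segments.
\end{theorem}

The triangles $40^\circ$--$50^\circ$--$90^\circ$ and $45^\circ$--$55^\circ$--$80^\circ$ satisfy \eqref{eq:Zhyp}. The zigzag is Besicovitch's, and we claim nothing new for the triangles already treated in \cite{CM,MW,Mo}.

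\begin{theorem}\label{thm:forest}
If the diameter of a convex body is at least seven times its width, then a convex arc is a shortest escape path from it.
\end{theorem}

\begin{corollary}[worm covers]\label{cor:worm}
Let $T$ be as in Theorem~\ref{thm:main}. Then $C(T)^{-1}T$ is the smallest homothet of $T$ containing a translated and rotated copy of every unit arc. Whether or not reflections are allowed, a homothet of $T$ that covers all convex unit arcs covers all unit arcs.
\end{corollary}

One might hope that a convex arc or a three-segment zigzag is optimal for every triangle. This is false, and the angle in Theorem~\ref{thm:main} cannot be lowered much.

\begin{proposition}\label{prop:limits}
No convex arc is optimal for the isosceles triangle with apex angle $93^\circ$. For the isosceles triangle whose base equals its height, no convex arc and no polygonal path with at most three segments is optimal.
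\end{proposition}

We do not determine $\E(T)$ outside the stated ranges, and in part of the range of Theorem~\ref{thm:main} we have no closed form for \eqref{eq:C}.

From \cite{TD} we take the integration of escape inequalities against a measure, the ``ledger'' form of summation by parts, and the polygonal reduction. Lemma~\ref{lem:30} sharpens from $45^\circ$ to $30^\circ$ the angle bound that \cite{TD} derives from a surgery of Adhikari and Pitman \cite{AP}. It lets us exclude nonconvex competitors without knowing the optimal curve. Section~\ref{sec:proof} deduces the theorems from this exclusion, which is proved in the appendices.

\section{The extremal curves}\label{sec:curves}

Assume the hypothesis $2\sin(\beta/2)\le s$ of Theorem~\ref{thm:closed}, and put
\[
 \psi=\arcsin s,\qquad\varphi=\arcsin(s/2),\qquad x_0=\frac1{2\cos\varphi},\qquad E_\pm=(\pm x_0,0).
\]
Thus $\beta\le2\varphi$ and $\alpha+\beta\le\pi/2-\psi$, with equality in the latter if $s<s_*$.

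From $E_+$ go straight to $E_-+e_\varphi$, and follow the arc $E_-+e_t$ for $\varphi\le t\le\psi$. Continue along the tangent to the $y$-axis. It is reached at $O=(0,1+\eps)$ after a distance $\tau$, where
\[
 \tau=\frac{\cos\psi-x_0}{s},\qquad
 1+\eps=s+\tau\cos\psi=\frac1s\Bigl(1-\sqrt{\frac{1-s^2}{4-s^2}}\Bigr).
\]
Complete the path to $E_-$ by reflection. If $s=s_*$, then $\eps=0$ and this is Zalgaller's curve; call it $\Gamma$. If $s<s_*$, then $\eps>0$, and we obtain $\Gamma$ by cutting the corner at $O$ with a segment $K_+K_-$. Here $K_+$ is on the right tangent, $K_-$ is on the left one, and
\[
 |OK_+|=\eps\,\frac{\cos\alpha}{\sin\beta},\qquad |OK_-|=\eps\,\frac{\cos\beta}{\sin\alpha}.
\]
By the sine rule, the triangle $OK_+K_-$ has angles $2\beta$ at $K_+$ and $2\alpha$ at $K_-$. So $K_+K_-$ has outer normal $e_\chi$, where $\chi=\pi/2+\beta-\alpha$.

\begin{lemma}[exact length]\label{lem:length}
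We have $\gamma>120^\circ$ and $\len\Gamma=2(\psi-\varphi+\cos\psi)$. If $s<s_*$, the two tangent segments ending at $K_\pm$ are longer than $\tan(\beta/2)$.
\end{lemma}

\begin{proof}
Let $s<s_*$. From $\pi/2-\psi\le2\beta\le4\varphi$ we get $s>0.51$. Consequently
\begin{equation}\label{eq:box}
 \alpha>21.86^\circ,\quad 27.55^\circ<\beta<33.24^\circ,\quad
 0.5<x_0<0.522,\quad\tau>0.52,\quad\eps<0.09.
\end{equation}
The last bound says that $1.09s+\sqrt{(1-s^2)/(4-s^2)}>1$. This holds at $s=0.51$, and the left side increases on $[0.51,s_*]$. Hence $|OK_+|\le|OK_-|<0.215$, and $\tau-0.215>0.3>\tan(\beta/2)$.

The cut saves $2\eps\sin(\alpha+\beta)=2\eps\cos\psi$. In both cases, therefore, half the length is $\tan\varphi+\psi-\varphi+\tau-\eps\cos\psi$. Finally $\tau-\eps\cos\psi=\cos\psi-x_0s=\cos\psi-\tan\varphi$, and $\gamma\ge\pi/2+\psi>120^\circ$.
\end{proof}

The zigzag is defined for every $T$. Put $t=\arctan(p/3)$ and $l=\frac c3\cos t$, and join
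\begin{equation}\label{eq:zig}
 P_0=0,\quad P_1=l(\cos t,\sin t),\quad P_2=l(2\cos t,0),\quad P_3=l(3\cos t,\sin t).
\end{equation}
Its length is $3l=Z(T)$.

\section{The support inequality and attainment}

Mirror images have the same escape length. Until the appendices we assume that $\alpha$ is on the right when $c$ is at the bottom. For a compact convex set $H$, write $h(t)=\max_{X\in H}X\cdot e_t$ and
\[
 f_H(t)=c\,h(t)+b\,h(t+\pi-\alpha)+a\,h(t+\pi+\beta).
\]
A \emph{contact} of a vector is a point of $H$ maximizing the scalar product with it.

\begin{lemma}[escape criterion]\label{lem:escape}
A path with hull $H$ escapes $T$ if and only if $f_H\ge c$ everywhere. For a polygon $H$ it suffices to check the positions in which a side of $T$ is flush with an edge of $H$.
\end{lemma}

\begin{proof}
The triangle circumscribed about $H$ with the normals of $T_t$ is a homothet of $T_t$ of ratio $f_H(t)/c$. Between consecutive flush positions $f_H$ is a positive sinusoid, hence concave.
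\end{proof}

Let $y=0$ be the lower support line of $H$. Put on it a side of $T$ of length $\ell$ whose right and left angles have cotangents $u$ and $v$. For this position the criterion reads
\begin{equation}\label{eq:flush}
 \max_H(x+uy)+\max_H(-x+vy)\ge\ell .
\end{equation}

\begin{proposition}[attainment]\label{prop:attain}
The path $\Gamma$ escapes $T$. The zigzag \eqref{eq:zig} escapes every triangle satisfying \eqref{eq:Zhyp} and $p^2\le12/7$. For $\gamma\le90^\circ$ the last condition follows from \eqref{eq:Zhyp}.
\end{proposition}

\begin{proof}
Let $H=\conv\Gamma$. Since $b\,e_{t+\pi-\alpha}+a\,e_{t+\pi+\beta}=c\,e_{t+\pi}$, subadditivity gives
\begin{equation}\label{eq:width}
 f_H(t)\ge c\,\bigl(h(t)+h(t+\pi)\bigr).
\end{equation}
Zalgaller's curve has width one, so assume $s<s_*$. The width in direction $e_t$ is at least one for $0\le t\le\psi$. By Lemma~\ref{lem:length},
\begin{equation}\label{eq:K}
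 (K_+-E_-)\cdot e_t\ge1,\qquad (K_--E_+)\cdot e_{\pi-t}\ge1\qquad(\psi\le t\le\psi+\beta=\pi/2-\alpha).
\end{equation}
Only the angles within $\alpha$ of $\pm\pi/2$ remain. Evaluating the three terms of $f_H$ at fixed points of $H$ gives a sinusoid below $f_H$. We use four windows:
\[
\begin{array}{c|c@{\qquad}c|c}
 t&\text{points}&t&\text{points}\\\hline
 {[-\frac\pi2-\alpha,-\frac\pi2]}&E_-,K_+,K_-&[\frac\pi2-\alpha,\chi]&K_+,E_-,E_+\\
 {[-\frac\pi2,-\frac\pi2+\beta]}&E_+,K_+,K_-&[\chi,\frac\pi2+\alpha]&K_-,E_-,E_+
\end{array}
\]
Each is shorter than $\pi$, so it suffices to check its ends. At $-\pi/2$ the value is
\[
 (1,p)\cdot K_++(-1,q)\cdot K_-=c(1+\eps)-\eps p-\eps q=c.
\]
At $-\pi/2-\alpha$, $-\pi/2+\beta$ and $\pi/2+\alpha$, one of the last two normals is perpendicular to the segment joining the last two points. These points may then be replaced by a single one, and \eqref{eq:K} applies. On the two right-hand windows the sinusoid is
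\[
 c\,(K_\pm-E_-)\cdot e_t+2ax_0\sin(t+\beta-\pi/2).
\]
At $\pi/2-\alpha$ this is at least $c$ by \eqref{eq:K}. At $\chi$ it is $c$ times
\[
 \cos(\beta-\alpha)-\eps s-x_0\sin(\beta-\alpha)+2x_0\frac{\sin\alpha}{\cos\psi}\sin(2\beta-\alpha),
\]
which by \eqref{eq:box} exceeds $0.980-0.052-0.104+0.199>1$.

The hull of the zigzag is a parallelogram, so we test only the edges $P_0P_2$ and $P_2P_3$. We evaluate \eqref{eq:flush} at $P_0$ and $P_3$. Let $d=|P_0P_3|$, and let $\delta,\delta'$ be the angles of this chord with the two edges. We need
\begin{align*}
 d(\cos\delta+\cot\sigma\sin\delta)&\ge\ell&&\text{for }(\ell,\sigma)=(c,\alpha),(b,\gamma),(a,\beta),\\
 d(\cos\delta'+\cot\sigma\sin\delta')&\ge\ell&&\text{for }(\ell,\sigma)=(c,\beta),(b,\alpha),(a,\gamma).
\end{align*}
The case $(c,\alpha)$ is an equality. The cases $(c,\beta)$ and $(b,\gamma)$ are \eqref{eq:Zhyp}, and they imply $(b,\alpha)$ and $(a,\beta)$ respectively. Since $\tan\delta'\le2p/9$, we have $2\delta'<34^\circ<\alpha$. Hence $d\sin(\gamma+\delta')\ge d\sin(\beta+\delta')\ge c\sin\beta\ge a\sin\gamma$, which is the last case.

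Finally, the first inequality of \eqref{eq:Zhyp} gives $q\ge7p/12$, and $\gamma\le90^\circ$ means $pq\le1$.
\end{proof}

We also need a rough upper bound on the whole range of Theorem~\ref{thm:main}. If $\gamma\ge100^\circ$, then $pq\ge1+c\tan10^\circ$, that is, $(p-\tan10^\circ)(q-\tan10^\circ)\ge\sec^210^\circ$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:lin}
 c\ge2.383,\qquad p+2q\ge3.4,\qquad p+3q\ge4.22,\qquad4p+9q\ge14.47 .
\end{equation}
Define the \emph{barrier}
\[
 \kappa=\min\{2.28,\ (4+c)/3\}\quad\text{if }c<3,\qquad
 \kappa=\min\{2.28,\ Z(T)\}\quad\text{if }c\ge3.
\]

\begin{lemma}\label{lem:barrier}
If $\gamma\ge100^\circ$ or $c\ge3$, then some mirror-symmetric convex arc of length at most $\kappa$ escapes $T$.
\end{lemma}

\begin{proof}
If $\kappa=2.28$, take Zalgaller's curve.

Suppose $\gamma\ge100^\circ$ and $c\le2.84$. Take one long and two short sides of a rectangle $\frac c3\times\frac23$. From $q(c-q)\ge1+c\tan10^\circ$ we get $0.7<q\le1.42$. The six flush inequalities follow from
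\[
 \tfrac c3+\tfrac23c\ge c,\qquad\tfrac c3+\tfrac23p\ge b,\qquad
 \min\{0.794+\tfrac23q,\ \tfrac23+0.794q\}\ge\sqrt{1+q^2}.
\]
The second is equivalent to $q^2+6pq\ge9$, and $q^2+6pq\ge6.49+6c\tan10^\circ>9$. The third holds at $q=0.7$ and $q=1.42$, and between them by convexity.

Suppose $c\ge3$ and $Z=Z(T)<2.28$. Then $p>2.565$ and $q<0.76\sqrt{9+p^2}-p<0.435$, so $a<1.091$. Also $c\ge\max\{3,b\}$ gives $Z\ge9/\sqrt{17}>2.182$. Take two sides of an equilateral triangle of side $Z/2$. With $a$ as base, \eqref{eq:flush} holds because $Z/2>a$. With $b$ or $c$ as base, its left side is at least $Z(1+\sqrt3p)/4$. This is at least $c$, because $3(1+\sqrt3p)\ge4\sqrt{9+p^2}$ for $p\ge2.565$.
\end{proof}

\section{The half-disk calibration}

For compact convex sets let $\langle H,K\rangle=\int h_H\,dS_K$, where $S_K$ is the surface area measure. This is twice the mixed area, so it is symmetric, monotone, translation invariant and Minkowski linear \cite{Sc}. We have $f_H(t)=\langle H,T_t\rangle$.

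Put $H$ on a horizontal floor. Its \emph{drape} (compare \cite{MWW}) rises vertically from the floor to a rightmost point, follows the upper boundary, and drops from a leftmost point to the floor. It is a convex arc, its hull contains $H$, and its length is
\[
 \int_0^\pi h(t)\,dt+2h(-\pi/2)=\langle H,D\rangle .
\]
Conversely, turn a convex arc so that its closing chord is at the bottom of its hull $H$. Its length is at least $\int h_D\,dS_H=\langle H,D\rangle$, because $h_D\le1$ and $h_D(-\pi/2)=0$. Thus, for any convex forest, the least length of an escaping convex arc is the minimum of $\langle H,D\rangle$ over escaping $H$. The minimum exists by Blaschke's selection theorem.

\begin{proposition}[duality]\label{prop:dual}
For every triangle the maximum in \eqref{eq:C} exists, and $C(T)$ is the least length of an escaping convex arc.
\end{proposition}

\begin{proof}
Let $L_0$ be that least length. If $H$ escapes and $T_\nu\subset D$ after translation, then
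\begin{equation}\label{eq:weak}
 c\,\nu(S^1)\le\int f_H\,d\nu=\langle H,T_\nu\rangle\le\langle H,D\rangle .
\end{equation}
So $c\,\nu(S^1)\le L_0$.

Among continuous functions on the circle, the convex set $\{f_H:\langle H,D\rangle\le L_0\}$ misses the open convex set $\{f>c\}$; otherwise we could shrink $H$. The Hahn--Banach theorem gives a probability measure $\nu_0$ with $\int f_H\,d\nu_0\le c$ on the first set. Put $\nu=L_0\nu_0/c$. By homogeneity, $\langle H,T_\nu\rangle\le\langle H,D\rangle$ for every $H$.

We conclude as in Lutwak's containment theorem \cite{Lu}. If no translate of $T_\nu$ lay in $D$, then by compactness finitely many of the inequalities $X\cdot e_t\le h_D(t)-h_{T_\nu}(t)$ would be inconsistent. Farkas's lemma would give $l_j>0$ with $\sum l_je_{t_j}=0$ and $\sum l_j(h_D-h_{T_\nu})(t_j)<0$. The polygon or segment $H$ with these edge lengths and normals would have $\langle H,T_\nu\rangle>\langle H,D\rangle$, a contradiction.
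\end{proof}

\begin{remark}[finite programs]
Restrict $H$ to polygons with normal angles $-\pi/2$ and $j\pi/n$, $0\le j\le n$. By Lemma~\ref{lem:escape}, minimizing $\langle H,D\rangle$ becomes a finite linear program in the $n+2$ edge lengths. Its value lies between $C(T)$ and $C(T)\sec(\pi/2n)$. Indeed, if $H',D'$ are the circumscribed polygons with these normals, then $\langle H',D\rangle\le\langle H',D'\rangle=\langle H,D'\rangle\le\sec(\pi/2n)\langle H,D\rangle$.
\end{remark}

\begin{lemma}[one atom]\label{lem:atom}
If $\gamma\ge90^\circ$, then $C(T)\ge2$. If $p\le1$, then $C(T)\ge c$. If $\gamma\le90^\circ$ and $p^2\le3$, then $C(T)\ge Z(T)$.
\end{lemma}

\begin{proof}
If $T$ lies in a half-disk of radius $\rho$, then $C(T)\ge c/\rho$. Give $T$ the vertices $(-q,0),(p,0),(0,1)$. In the first two cases centre the half-disk at the midpoint of $c$ and at the origin, respectively. In the third we may assume $p\ge1$. Centre it at $(x,0)$ with $x=(p^2-1)/2p\le p/3$; then $\rho=\sqrt{1+x^2}$ suffices, because $q\le1/p$.
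\end{proof}

\begin{proposition}[an explicit measure]\label{prop:measure}
If $2\sin(\beta/2)\le s$, then $C(T)\ge\len\Gamma$.
\end{proposition}

\begin{proof}
Let $J=(\varphi,\psi)\cup(\pi-\psi,\pi-\varphi)$ and $c\nu=\mathbf 1_J\,dt+2\cos\psi\,\delta_{-\pi/2}$, so that $c\,\nu(S^1)=\len\Gamma$. We trace $\partial T_\nu$ counterclockwise from $(-\cos\psi,0)$.

The atom gives an edge ending at $(\cos\psi,0)$. Next come the sides $a,b$ of the triangles $T_t$ with $t$ in the second interval of $J$. Their normals lie in $(-\pi/2,\varphi]$, because $\beta\le2\varphi$. Their total displacement is opposite to that of the corresponding sides $c$, so it equals $(\cos\varphi-\cos\psi,\sin\psi-\sin\varphi)$. Since $\sin\psi=2\sin\varphi$, we arrive at $e_\varphi$.

The boundary then follows the unit circle to $e_\psi$, and two sides of a triangle similar to $T$ lead on to $e_{\pi-\psi}$. Their common vertex lies in $D$ exactly when $\gamma\ge\pi/2+\psi$, by the inscribed angle theorem, and this holds. The left side is analogous.

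It remains to bound $h=h_{T_\nu}$ on $[0,\varphi]$ and $[\pi-\varphi,\pi]$. On the first interval $h''+h\le a/c<1$, with $h(\varphi)=1$ and $h'(\varphi)=0$, so $h\le1$. On the second, use $b/c<1$. Thus $T_\nu\subset\{y\ge0\}$ and $h\le1$ on $[0,\pi]$, which gives $T_\nu\subset D$.
\end{proof}

\section{The proof in three steps}\label{sec:proof}

Attainment and the bound for convex arcs are now established. The third step excludes nonconvex paths. Call a polygonal path \emph{taut} if
\begin{enumerate}
\item it is simple, and its vertices are those of its hull, each visited once;
\item no shorter polygonal path with at most as many segments has a hull containing its hull.
\end{enumerate}
By Lemma~\ref{lem:taut}, taut paths suffice to compute $\E$.

\begin{proposition}[nonconvex paths are long]\label{prop:rigid}
Let $\eta$ be a nonconvex taut path of length $L$.
\begin{enumerate}
\item[(a)] If $\eta$ escapes a triangle as in Theorem~\ref{thm:main}, then $L\ge\kappa$.
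\item[(b)] If it escapes a triangle as in Theorem~\ref{thm:Z}, then $L\ge Z(T)$.
\item[(c)] If it escapes a convex body of width $1$ and diameter at least $7$, then $L>2.28$.
\item[(d)] If it has three segments and escapes the triangle $(p,q)=(\frac34,\frac12)$, then $L\ge7.5/\sqrt{37}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:Z} and \ref{thm:forest}]
In Theorem~\ref{thm:main}, Proposition~\ref{prop:dual} says that the best convex arc has length $C(T)$. A nonconvex taut escape path has length at least $\kappa\ge C(T)$, by (a) and Lemma~\ref{lem:barrier}. Theorem~\ref{thm:Z} follows from (b), Lemma~\ref{lem:atom} and Proposition~\ref{prop:attain}. Theorem~\ref{thm:forest} follows from (c), since Zalgaller's curve is convex and $\zeta<2.28$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The formula follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:length} and Propositions~\ref{prop:attain} and~\ref{prop:measure}. It includes the sufficiency of the conditions for $\E(T)=\zeta$.

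Conversely, let $\E(T)=\zeta$. Let $H$ be the hull of Zalgaller's curve, and take $\varphi,\psi,J$ for $s=s_*$. A maximizing $\nu$ gives equality throughout \eqref{eq:weak}. Hence $h_{T_\nu}=1$ on $J$, and $f_H=c$ on the support of $\nu$.

By \eqref{eq:width}, the equality $f_H(t)=c$ requires that $H$ have width one in direction $e_t$, and that one normal cone of $H$ contain $[t+\pi-\alpha,t+\pi+\beta]$. The first requirement means $t\in\bar J\cup\{\pi/2\}$ modulo $\pi$. The second then leaves $t\in\bar J$, with the cone at $E_\pm$, and $t=-\pi/2$, with the cone at $O$.

So only the sides $c$ can produce the circular arcs of $T_\nu$, and $\bar J$ lies in the support of $\nu$. Taking $t=\pi-\varphi$ gives $\beta\le2\varphi$. No edge of $T_\nu\subset D$ is tangent to the unit circle. Hence the boundary from $e_\psi$ to $e_{\pi-\psi}$ comes from $t=-\pi/2$ alone. As in Proposition~\ref{prop:measure}, this forces $\gamma\ge\pi/2+\psi$.
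\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worm}]
A unit arc is uncovered exactly when some strictly smaller homothet of it escapes. This proves the assertions without reflections. If reflections are allowed, Lemma~\ref{lem:taut} is unchanged, (a) holds a fortiori, and the symmetric arcs of Lemma~\ref{lem:barrier} still escape. So convex arcs again give the infimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
For $p=q=\tan46.5^\circ$, the inequalities \eqref{eq:Zhyp} hold and $Z(T)<1.99<C(T)$.

The second triangle has $(p,q)=(\frac34,\frac12)$, $b=c=\frac54$ and $a<1.2$. Consider the path through
\[
 (-0.6,0.04),\quad(-0.4,0),\quad(0,0.1),\quad(0.4,0),\quad(0.6,0.04).
\]
Evaluate \eqref{eq:flush} at its endpoints. On the bottom edge the value is $1.2+0.04(u+v)$, which is $\frac54$ when the base is $b$ or $c$. Every other hull edge contains an endpoint and makes an angle $\delta$ with the horizontal, where $\tan\delta\in\{0.1,0.2\}$. There the value is at least $1.2(\cos\delta+\frac12\sin\delta)>\frac54$. So the path escapes. Its length is less than $1.2326$, whereas $7.5/\sqrt{37}>1.2329$ and $C(T)\ge\frac54$. Now apply Lemma~\ref{lem:taut} and (d).
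\end{proof}

\appendix

\section{Technical proof of the nonconvex bound}

\subsection{Taut paths and their boundary order}

The reduction is that of \cite[Proposition~A.1]{TD}. We recall its proof, which works for any convex forest $K$.

\begin{lemma}\label{lem:taut}
Polygonal escape paths have lengths arbitrarily close to $\E(K)$. Among those with at most $n$ segments, some shortest one is taut.
\end{lemma}

\begin{proof}
Let $\Phi(X)$ be the least ratio of a homothet of $K$ containing a copy of $X$. Escape means $\Phi\ge1$. The function $\Phi$ depends only on the hull, and it is monotone, homogeneous and continuous. Inscribed polygons, slightly enlarged, prove the first claim.

A minimizer with at most $n$ segments exists by compactness; choose one with the fewest vertices. A repeated or nonextreme vertex could be deleted. If two segments crossed, reversing the subpath between them would shorten the path and keep its vertex set. This gives (1), and monotonicity gives (2).
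\end{proof}

Write $X\preceq X'$ if $X$ is visited no later than $X'$. The $\Lambda$-configuration theorem \cite[Theorem~5.1]{CM} states that a simple open polygonal arc which is not a segment has two parallel support lines and points $F\prec M\prec Q$, with $F,Q$ on one line and $M$ on the other.

Apply it to a nonconvex taut path $\eta$. Then $FQ$ is a \emph{gap}, that is, a hull edge which $\eta$ does not traverse, and $M$ may be taken to be a vertex. At every moment the visited vertices form an interval of the boundary. Otherwise some segment would have unvisited vertices on both sides, and a later segment would cross it.

Put $FQ$ on $y=0$, with $F$ on the left and $\eta$ in $y\ge0$. We allow reflections here, reflecting the forest too. Read clockwise from $F$ to $Q$, the vertices fall into three consecutive blocks:
\begin{itemize}
\item the \emph{head}, visited up to and including $F$;
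\item the \emph{arch}, visited in clockwise order and containing $M$;
\item the \emph{tail}, visited from $Q$ on.
\end{itemize}
If $F$ were initial and $Q$ terminal, $\eta$ would be convex. After reversing time and reflecting if necessary, we assume that $Q$ is not terminal.

Let $P$ be the last vertex of the arch and $G\ne Q$ its clockwise neighbour. Then $\eta$ contains the segment $PQ$, and $PG$ is a gap. Put $n_t=(\sin t,\cos t)$, and let $n_\theta$, $0\le\theta<\pi$, be the outer normal of $PG$.

\begin{lemma}[ledger bound \cite{TD}]\label{lem:ledger}
Attach vectors $f_j$ with sum zero to points $X_0\preceq\dots\preceq X_k$ of a path of length $L$. If all \emph{states} $R_i=\sum_{j\ge i}f_j$ have norm at most $N$, then $\sum f_j\cdot X_j\le NL$.
\end{lemma}

\begin{proof}
The sum equals $\sum_{i\ge1}R_i\cdot(X_i-X_{i-1})$.
\end{proof}

A state is also minus the sum of the vectors already passed. Vertical vectors at $F$ or $Q$ contribute nothing to $\sum f_j\cdot X_j$, so we may choose them freely, subject to the total being zero.

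\subsection{The angle between the gaps}

\begin{lemma}\label{lem:30}
We have $\theta\le30^\circ$. Hence $n_t$ has a contact in the tail for $30^\circ\le t\le180^\circ$. If $F$ is not initial, then $n_{-t}$ has a contact in the head for the same $t$. If $F$ is initial, it is a leftmost point of $\eta$.
\end{lemma}

\begin{proof}
If $\theta\ge90^\circ$, replace everything after $P$ by the vertical drop to $y=0$. The new hull contains the old one and the path is shorter, contrary to tautness.

Let $30^\circ<\theta<90^\circ$. After $P$, follow the hull clockwise to a rightmost vertex and then drop to $y=0$. The new hull contains the old one. The number of segments does not grow, since either $Q$ is skipped or the drop is empty. With the origin at $Q$, Cauchy's formula gives the length of the new part as
\[
 (Q-P)\cdot(\cos\theta,-\sin\theta)+\int_\theta^{\pi/2}\max_{X\in\eta}X\cdot n_t\,dt .
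\]
The first term is at most $|PQ|$. The integral is $\sum f_j\cdot X_j$, where $X_j$ runs over the tail and $f_j$ is the integral of $n_t$ over those $t\in[\theta,\pi/2]$ with contact $X_j$. These vectors lie in one quadrant. So every partial sum has norm at most
\[
 \Bigl|\int_\theta^{\pi/2}n_t\,dt\Bigr|=\sqrt{2-2\sin\theta}<1 .
\]
Balance them by a vector at $Q$. By Lemma~\ref{lem:ledger} the integral is less than the length of $\eta$ after $Q$, again contrary to tautness.

The claim about the head follows by symmetry. If $F$ is initial but not leftmost, replace the path up to a leftmost vertex by a vertical segment from $y=0$. This too contradicts tautness.
\end{proof}

Fix a contact $G_0$ of $(1,\sqrt3)$ in the tail. Let $W\preceq P$, and let $W^*$ be its mirror image in $y=0$. The path from $W$ to $G_0$ meets $y=0$, so
\begin{equation}\label{eq:tail}
 \text{the length of $\eta$ after $W$ is at least }(G_0-W^*)\cdot n_{\pi/6}\ge\sqrt3\,y_W .
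\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}(c)]
Turn the body so that it has a horizontal chord of length $7$. It has a vertical chord of length $1$, so it contains a rectangle $7\mu\times(1-\mu)$ for each $\mu\in[0,1]$. Let $U$ in the head be leftmost and $V$ in the tail rightmost. Escape gives $x_V-x_U+7y_M\ge7$. Add $1.18\,(1,\sqrt3)\cdot(G_0-M)\ge0$, and choose the state $(1,2.9)$ between $F$ and $M$. With $g=1.18\sqrt3$, the other states are among $(1,0)$, $(2.18,g-4.1)$, $(2.18,g)$ and $(1.18,g)$. All have norm at most $\sqrt{9.41}$, so $L\ge7/\sqrt{9.41}>2.28$.
\end{proof}

\subsection{A strip estimate}

Let $T(u,v)$ have vertices $(-v,0),(u,0),(0,1)$. It grows with $u$ and $v$. After our normalization, the forest is $T(p,q)$ or $T(q,p)$. In the next two lemmas
\[
 c=u+v,\qquad r>0,\qquad N=\sqrt{1+r^2},\qquad0\le\xi\le1,\qquad\lambda=1-\xi.
\]

\begin{lemma}\label{lem:strip}
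Let $\eta$ escape $T(u,v)$, where $u,v>0$, and let $(1,u)$ have a contact in the tail. Assume $\xi v\le r$. Put $k=\sqrt{N^2-\xi^2}$, $k'=\sqrt{N^2-\lambda^2}$ and
\[
 m=\max\{\xi c,\ u-r,\ u+\xi v-k'\},\qquad m'=\max\{\xi c,\ v-r,\ v+\xi u-k'\}.
\]
Then $L\ge c/N$ in each of the following cases.
\begin{enumerate}
\item[(i)] $F$ is initial and $m\le\min\{2r,\ r+k-\lambda v\}$.
\item[(ii)] $F$ is not initial, $v\le\sqrt3$, $\xi u\le r$ and $m+m'\le2r+\xi c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U,V,U',V'$ be contacts of $(-1,v),(1,u),(-1,-u),(1,-v)$, with $V,V'$ in the tail. The triangle and its half-turn give
\[
 (-1,v)\cdot U+(1,u)\cdot V\ge c,\qquad(-1,-u)\cdot U'+(1,-v)\cdot V'+c\,y_M\ge c .
\]
Add these with weights $\lambda$ and $\xi$. Add also $(m-\xi c)(y_M-y_V)\ge0$ and, in case (ii), $(m'-\xi c)(y_M-y_U)\ge0$. Choose the state $(1,-r)$ between $M$ and $Q$.

The states after $Q$ are among
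\[
 (1,u-m),\qquad(\lambda,u+\xi v-m),\qquad\xi(1,-v).
\]
They have norm at most $N$, because $-\xi v\le u-m\le r$ and $0\le u+\xi v-m\le k'$.

In case (i) we may take $U'=F\preceq U\preceq M$. The remaining states are $(\xi,m-r+\lambda v)$ and $(1,m-r)$. In case (ii), $U$ and $U'$ lie in the head, where the states are bounded exactly as in the tail. The state between $F$ and $M$ is $(1,m+m'-\xi c-r)$. In both cases the hypotheses bound these states by $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}(b) and (d)]
In (b) we have $7p/12\le q\le p<\sqrt3$ and $pq\le1$, so the required contact lies in the tail. Put $r=p/3$. For either order $(u,v)$ of $p,q$, the weight $\xi=(u-r)/c$ satisfies $\xi v\le r$. It increases with $u$, and $u\le1/v$, so $\xi(1+v^2)\le1-rv$. Hence
\begin{equation}\label{eq:kk}
 \lambda^2+(r+\xi v)^2=N^2+\xi\bigl(\xi(1+v^2)-2(1-rv)\bigr)\le N^2,
 \quad\text{that is,}\quad r+\xi v\le k'.
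\end{equation}

If $F$ is initial, use this weight. Then $m=u-r\le2r$, and
\[
 \lambda(1+v^2)=v(v+r)+\lambda(1-uv)\le4rv+2(1-uv)=2\,(1,u-2r)\cdot(1,-v).
\]
So $(\xi,m-r+\lambda v)=(1,u-2r)-\lambda(1,-v)$ has norm at most $|(1,u-2r)|\le N$, and (i) applies.

If $F$ is not initial, reversal and reflection let us assume $(u,v)=(p,q)$. Take $\xi=(q-r)/c$, the weight for the opposite order. Then \eqref{eq:kk} gives $r+\xi q\le r+\xi p\le k'$. So $m=2r$ and $m'=\xi c$, and (ii) applies. In both cases $L\ge c/N=Z(T)$.

In (d) the vertices are $F,M,Q,G$, so $F$ is initial. The triangle is mirror-symmetric, so we may use $(u,v)=(\frac12,\frac34)$. Case (i) applies with $\xi=0$ and $r=\frac16$.
\end{proof}

\subsection{A two-gap estimate}

The next estimate puts one copy of the triangle on each of the gaps $FQ$ and $PG$. We write vectors as complex numbers and put $\omega=e^{i\pi/6}$.

\begin{lemma}\label{lem:two}
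Let $\eta$ escape $T(u,v)$, where $0\le u\le\sqrt3$ and $1\le v\le3$. Suppose that $F$ is initial and $v\tan\theta\le1$. Choose $s_1,s_2$, put $x_1=\lambda(v-s_1)$ and $x_2=\xi(v-s_2)$, and assume
\begin{equation}\label{eq:side}
 0\le s_1\le s_2\le3,\qquad s_1\le v,\qquad s_1+u\ge0.58,\qquad\lambda u+x_2\ge0 .
\end{equation}
Then $L\ge c/N$, provided that $N$ is at least each of
\begin{align*}
 N_1&=|ix_1+\xi(1+iu)|,&N_2&=|\lambda(1-is_1)+\xi(1+iu)\bar\omega|,\\
 N_3&=\max_{z\in\{1,\omega\}}|\lambda(1+iu)z+ix_2|,&N_4&=|1+i\rho|,
\end{align*}
where $\rho=\max\{\lambda s_1+\xi s_2,\ \lambda u-\xi s_2,\ (\lambda u+\max\{x_2,0\})/2\}$.
\end{lemma}

\begin{proof}
Put $z=e^{-i\theta}$, so that $n_\theta=iz$. The triangle on $FQ$ has weighted normals $-ic$, $-(1-iv)$ and $1+iu$. Those of the triangle on $PG$ are $-z$ times these. Add the two escape inequalities with weights $\lambda$ and $\xi$.

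Let $U,V,U',V'$ be contacts of $-(1-iv)$, $1+iu$, $-(1+iu)z$, $(1-iv)z$. By the hypotheses on $u,v,\theta$, we may take $F\preceq U'\preceq U\preceq P$, with $V,V'$ in the tail. Split the vector $\xi c\,n_\theta$ by attaching $x_2n_\theta$ to $G$ and the rest to $P$. If $x_2<0$, attach $x_2n_\theta$ to $V$ instead, which can only increase the total. Attach $-ix_1$ to $F$.

The states up to $Q$ are
\[
 ix_1,\qquad ix_1+\xi(1+iu)z,\qquad\lambda(1-is_1)+\xi(1+iu)z,\qquad\lambda(1-is_1)+\xi(1-is_2)z .
\]
In the second and fourth, the angle between the summands grows with $\theta$. So the first two states are bounded by $N_1$ and the fourth by $N_4$. In the third the angle is $\arctan s_1+\arctan u-\theta$. By \eqref{eq:side} it stays nonnegative up to $\theta=30^\circ$, which gives the bound $N_2$.

The vectors in the tail are $\lambda(1+iu)$, $x_2n_\theta$ and $\xi(1-iv)z$. Their sum has imaginary part $\lambda u-\xi(s_2\cos\theta+\sin\theta)\le\lambda u-\xi s_2\le r$. Since $y_{V'}\ge0$, we may add an upward vector to the third of them, at $V'$, so that this imaginary part becomes $r$.

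A state containing the third vector has real part in $[-1,1]$. Its imaginary part is $r$ minus one of
\[
 0,\qquad\lambda u+x_2\cos\theta,\qquad\lambda u,\qquad x_2\cos\theta,
\]
where the last two occur only if $x_2\ge0$. These numbers lie in $[0,2r]$, so the state has norm at most $N$. Any other state has norm at most $|\lambda(1+iu)+x_2n_\theta|$. This is monotone in $\theta\in[0,30^\circ]$, hence at most $N_3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}(a)}

If $F$ is not initial, reversal and reflection make the forest $T(p,q)$. So the following three cases are exhaustive.

\smallskip\noindent\emph{Case 1: the forest is $T(p,q)$.}
If $q>\frac32$, pass to the subtriangle $T(\frac32,\frac32)$, whose barrier is $2.28$. So assume $q\le\frac32$. We choose $r$ and $N=\sqrt{1+r^2}$ by
\[
 N=c/\kappa\quad\text{if }c\ge3,\qquad r=c/2-0.69\quad\text{if }c<3 .
\]
In the second case too, $c/N\ge\kappa$. Indeed $N$ is convex in $c$, while $c/\min\{2.28,(4+c)/3\}$ is concave on each side of $2.84$, so it suffices to check $c=2.383$, $2.84$ and $3$. In both cases, using \eqref{eq:lin} in the second,
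\begin{equation}\label{eq:r}
 r\ge\tfrac12,\qquad q\le p\le3r,\qquad c\le2.43N .
\end{equation}

Suppose first that $(1,p)$ has a contact in the tail. We apply Lemma~\ref{lem:strip}. If $c\ge3$, take $\xi=0$. Here $r\ge0.649N$, so $c\le2.28N\le\min\{N+2r,4r\}$. Together with $p\le3r$ and $q\le N+r$, this gives the inequalities in (i) and (ii).

If $c<3$, take $\xi=5/16$. The inequality $\sqrt{r^2+t^2}\ge(r+\sqrt3\,t)/2$ gives $k\ge c/4+0.477$ and $k'\ge c/4+0.283$. Hence
\[
 m\le\max\Bigl\{\frac{5c}{16},\ \frac{p-q}2+0.69,\ \frac{3p}4+\frac q{16}-0.283\Bigr\},\qquad
 \bar m:=\frac{3p}4+\frac q{16}-0.213\le r+k-\lambda q .
\]
We have $m\le\bar m$, because $7p-4q\ge\frac32c>3.408$ and $4p+9q>14.448$. We have $m\le2r$, because $c>2.01$, $p+3q>4.14$ and $4p+15q>17.552$. All of these follow from \eqref{eq:lin}, which for $c<3$ also gives $q>0.6$. This proves (i).

For (ii), the first entry of $m'$ is covered by $m\le2r$. Adding $\bar m$ to the other two entries gives at most $13c/32+0.477$ and $13c/16-0.496$. Both are less than $2r+\xi c=21c/16-1.38$.

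Suppose next that $(1,p)$ has no contact in the tail. It then has a contact $W$ with $M\preceq W\preceq P$. Let $U$ be a contact of $(-1,q)$, and put $d=\max\{p-\sqrt3N,-r\}$. By \eqref{eq:tail} and \eqref{eq:flush}, it suffices to show
\begin{equation}\label{eq:early}
 x_W-x_U+d\,y_W+q\,y_U\le N\cdot(\text{length of $\eta$ up to $W$}).
\end{equation}
By \eqref{eq:r}, $d+q\le\max\{0.7N,q-r\}\le\min\{N,2r\}$. Also $d\le r$: use $p\le3r$ if $r\le1$, and $0.7N\le r$ if $r\ge1$.

If $F$ is initial, the states $(0,d+q)$ and $(1,d)$ along $F,U,W$ give \eqref{eq:early}. Otherwise use $(1,-r)$, $(1,r)$, $(1,-r)$ along $U,F,M,W$. They give \eqref{eq:early} because $(q-r)y_U+(d+r)y_W\le2r\,y_M$.

\smallskip\noindent\emph{Case 2: the forest is $T(q,p)$, $F$ is initial, and $\theta\le\alpha$.}
For fixed $\xi$, the numerical conditions of Lemma~\ref{lem:two} are convex in $(u,v,s_1,s_2,N)$. Appendix~\ref{app:data} verifies them at nine points $(v,u)$, with $N=c/\min\{2.28,(4+c)/3\}$. This function is concave for $c\le2.84$ and linear for $c\ge2.84$. The conditions can therefore be met with this $N$ on the pentagon spanned by rows 1--5, on the triangle spanned by rows 6--8, and on the segment joining rows 8 and 9.

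If $p+q\le2.84$, then \eqref{eq:lin} puts $(p,q)$ in the pentagon or the triangle. If $p+q\ge2.84$ and $q\ge0.52$, use the subtriangle with $u=\min\{q,1.42\}$ and $v=2.84-u$. If $q<0.52$, then $p+q\ge3$ by \eqref{eq:lin}, and the point of the segment with $u=q$ gives a subtriangle. Each time $v\tan\theta\le p\tan\alpha=1$, and we obtain $L\ge\kappa$.

\smallskip\noindent\emph{Case 3: the forest is $T(q,p)$, $F$ is initial, and $\theta>\alpha$.}
Now $p>\sqrt3$, and $(1,p)$ has a contact $W$ with $M\preceq W\preceq P$. Put the origin at $F$. With the side $b$ as base, $\alpha$ is on the right. So \eqref{eq:flush} gives
\begin{equation}\label{eq:b}
 (1,p)\cdot W+(-1,g)\cdot U_0\ge b ,
\end{equation}
where $g=\max\{\cot\gamma,0\}$ and $U_0\preceq M$ is a contact of $(-1,g)$. If $g=0$, we may take $U_0=F$.

Let $p\ge2.25$. Put $N=b/2.28$ and $d=p-\sqrt3N>0$. The inequality $1+d^2\le N^2$ is equivalent to $2.28^2+2\le4.56\sqrt3\cos\alpha$, which holds. The altitude on $b$ is at least one, so $p+g\le b$ and $d+g\le N$. The states $(0,d+g)$ and $(1,d)$ along $F,U_0,W$, together with \eqref{eq:tail} and \eqref{eq:b}, give $L\ge2.28$.

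Let $p<2.25$. Then $T$ is obtuse, so $g=0$, and $c\ge2.5$ by \eqref{eq:lin}. Put $c'=\min\{c,2.84\}$, $q'=c'-p$ and $j=\frac{\sqrt3}2(p-\sqrt3)$. Let $U\preceq M$ and $V$ in the tail be contacts of $(-1,p)$ and $(1,q')$. Then
\[
 (1,p)\cdot W+\frac{\sqrt3}p\bigl[(-1,p)\cdot U+(1,q')\cdot V\bigr]+j\,(1,\sqrt3)\cdot(G_0-W)\ge b+\frac{\sqrt3\,c'}p .
\]
Any vector may be attached to the origin $F$. Choose the states along $F,U,W,Q$ to be
\[
 (1,\sqrt3),\qquad(1+\sqrt3/p,\ 0),\qquad(\sqrt3/p+j,\ \sqrt3j-p).
\]
The states in the tail have norm at most $\sqrt3\,|(1/p,\,2.84/p-1)|+2j$. This bound and the norms of the three displayed states are convex in $p\in[\sqrt3,2.25]$, and are at most $2$ at both ends. Using $b\ge(1+\sqrt3p)/2$ and $\sqrt3/(2p)>\frac13$, we get
\[
 L\ge\frac b2+\frac{\sqrt3\,c'}{2p}\ge\frac14+\frac{\sqrt3}4\Bigl(p+\frac5p\Bigr)+\frac{c'-2.5}3
 \ge2.18+\frac{c'-2.5}3>\frac{4+c'}3\ge\kappa .
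\]
This completes the proof. \qed

\section{Numerical data and verification}\label{app:data}

The parameters below are exact and satisfy \eqref{eq:side}. The values $N_1,\dots,N_4$ of Lemma~\ref{lem:two} are rounded up. The last column is $N=c/\min\{2.28,(4+c)/3\}$, with $c=u+v$, rounded down.
\[
\begin{array}{c|ccccc|cccc|c}
 &\xi&v&u&s_1&s_2&N_1&N_2&N_3&N_4&N\\\hline
1&1/4&1.19&1.19&0.14&1.57&1.114&1.116&1.095&1.119&1.119\\
2&1/4&1.36&1.02&0.26&1.20&1.109&1.099&1.111&1.116&1.119\\
3&1/4&1.72&0.84&0.48&0.94&1.168&1.114&1.165&1.164&1.170\\
4&1/4&2.00&0.84&0.68&0.90&1.226&1.164&1.242&1.242&1.245\\
5&1/4&1.42&1.42&0.30&1.80&1.221&1.145&1.227&1.207&1.245\\\hline
6&1/2&1.72&0.84&0.50&0.70&1.145&1.152&1.146&1.167&1.170\\
7&1/2&2.00&0.84&0.60&0.85&1.227&1.159&1.210&1.236&1.245\\
8&1/2&2.32&0.52&0.58&0.88&1.236&1.109&1.233&1.239&1.245\\
9&1/2&3.00&0&0.60&1.10&1.300&1.084&1.276&1.313&1.315
\end{array}
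\]
Every numerical claim in the paper is an evaluation of an elementary expression and can be checked with a calculator. Nothing has been machine-verified. Besides textbook convexity, the proofs use only the $\Lambda$-configuration theorem and the width and length of Zalgaller's curve.

\end{document}
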